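# Approximating the chromatic polynomial of planar graphs is hard outside two small disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that approximating the absolute value or the argument of the chromatic polynomial of a planar graph is #P-hard at every non-real algebraic $q$ outside the disks $|q-\frac12|<\frac12$ and $|q-\frac43|<\frac13$. Hardness persists when the maximum degree is bounded in terms of $q$. This extends a theorem of Bencs, Huijben and Regts, which requires $|q-1|>1$ or $\Re(q)>\frac32$. The new region reaches the point $q=1$, near which their series-parallel criterion never applies. We also prove hardness near every non-real chromatic zero of a planar graph, and we show that these zeros are dense outside the two disks. The main tool is a composition law for planar gadgets with three terminals.

## 1. Introduction

Jaeger, Vertigan and Welsh [8] showed that exact evaluation of the chromatic polynomial is #P-hard at all algebraic $q\notin\{0,1,2\}$, and Vertigan [12] proved the same for planar graphs. Hardness of approximation at non-real points of the Tutte plane was established by Goldberg and Guo [6] and by Galanis, Goldberg and Herrera-Poyatos [5]. At integers $q\ge4$, Guo and Zhang [7] recently showed that approximately counting colorings of planar graphs is NP-hard.

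The closest earlier work is that of Bencs, Huijben and Regts [3]. They proved #P-hardness of approximation on planar graphs for non-real algebraic $q$ with $|q-1|>1$ or $\Re(q)>3/2$. In these two regions the chromatic zeros of series-parallel graphs are dense, by Sokal [9] and by [2] respectively. In [3] a computer search over series-parallel gadgets gives further hard points. The authors remark that wheels give still more, without specifying a region, and they ask whether every non-real algebraic $q$ is hard.

We enlarge the region of hardness, but we do not settle that question completely. Section 6 shows what a positive answer would have to entail.

### 1.1 Main results

For a graph $G=(V,E)$, possibly with loops and parallel edges, the partition function of the random cluster model is
$$Z(G;q,y)=\sum_{F\subseteq E}(y-1)^{|F|}q^{k(F)},$$
where $k(F)$ counts the components of $(V,F)$. The chromatic polynomial is $Z(G;q)=Z(G;q,0)$. A *planar chromatic zero* is a zero of $Z(G;\cdot)$ for a loopless planar graph $G$.

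Following [3], a rational number $a$ is an *$\eta$-abs-approximation* of $\xi\ne0$ if $e^{-\eta}\le a/|\xi|\le e^\eta$. It is an *$\eta$-arg-approximation* if it lies within $\eta$ of $\arg\xi$ modulo $2\pi$. Any answer is accepted when $\xi=0$. For fixed algebraic $q$ we consider two problems, under polynomial-time Turing reductions.

> **Name:** $q$-Planar-Abs-Chromatic (resp. $q$-Planar-Arg-Chromatic).
> **Input:** A planar graph $G$.
> **Output:** A $0.25$-abs-approximation (resp. $0.25$-arg-approximation) of $Z(G;q)$.

The corresponding problems for $Z(G;q,y)$ are called $(q,y)$-Planar-Abs-RC and $(q,y)$-Planar-Arg-RC. Put
$$\Omega=\Big\{q:\big|q-\tfrac12\big|<\tfrac12\Big\}\cup\Big\{q:\big|q-\tfrac43\big|<\tfrac13,\ \Re(q)<\tfrac32\Big\}.$$

**Theorem 1.1.** *For every non-real algebraic $q\notin\Omega$ there is a constant $\Delta$ such that $q$-Planar-Abs-Chromatic and $q$-Planar-Arg-Chromatic are #P-hard on planar graphs of maximum degree at most $\Delta$.*

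The set $\Omega$ has area about $1.07$. It is contained in the set excluded by the main theorem of [3], which has area about $2.53$. In particular, all non-real algebraic $q$ with $\Re(q)=1$ or $|\Im(q)|\ge1/2$ are hard.

The theorem also goes beyond the computer search of [3], since the criterion tested there fails throughout $|q-1|\le5/27$ (Remark 2.4). As for degrees, the bounded-degree statement discussed in [3] leaves the degree of one vertex unrestricted.

Theorem 1.1 follows from parts (a) and (c) of the next result.

**Theorem 1.2.** *There is an open set $\mathcal E\subseteq\mathbb C\setminus\mathbb R$ with the following properties.*

*(a) It contains every non-real $q\notin\Omega$. It also contains every non-real $q$ sufficiently close to $1$ with $|\Re(q)-1|\le\frac12|\Im(q)|^{3/2}$.*

*(b) It contains all non-real planar chromatic zeros, and these are dense in it.*

*(c) For algebraic $q\in\mathcal E$ and algebraic $y\neq1$, there is a constant $\Delta$ such that $(q,y)$-Planar-Abs-RC and $(q,y)$-Planar-Arg-RC are #P-hard on planar graphs of maximum degree at most $\Delta$.*

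The second region in (a) enters both components of $\Omega$. Parts (a) and (b) also give progress on the disk $|q-1|<1$ that Sokal's density theorem [9] leaves open for planar graphs.

**Corollary 1.3.** *Every point of $\mathbb C\setminus\Omega$ is a limit of planar chromatic zeros.*

### 1.2 Proof outline

By [3], hardness follows once a planar gadget simulates an edge weight of modulus greater than $1$. We let $\mathcal E$ be the set of $q$ admitting such a gadget, and study the remaining $q$.

We use gadgets with three terminals, one of which, the *hub*, is adjacent to the other two. As in Sokal's join construction [9], the hub removes one color. Each such gadget has a complex *multiplier*, and gluing along the hub multiplies these numbers.

The main new step is a second way of gluing, in which the hub changes position. It sends a multiplier $w$ to
$$\Phi(w)=\frac1q\left(1+\frac{(1-q)^2}{w-1}\right)^2.$$
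For non-real $q\notin\mathcal E$, all multipliers lie on the same side of the unit circle as $1/q$. When $|q|>1$, a transfer matrix then forces $q$ into the right-hand disk. When $|q|<1$, two extremal arguments about powers force it into the left-hand disk.

**Organization.** Section 2 introduces gadgets. Section 3 states our main technical result and deduces Theorem 1.2. Section 4 develops hub gadgets, and Section 5 proves the technical result. Section 6 discusses what remains open.

## 2. Preliminaries

Until Section 6, $q$ is non-real. We write $D(c,\rho)$ for the open disk with center $c$ and radius $\rho$, and set
$$x=1-q,\qquad f(z)=1+\frac q{z-1}=\frac{z-x}{z-1}.$$
The Möbius map $f$ is an involution, and $f(0)=x$.

### 2.1 Gadgets and signatures

Consider a graph with complex edge weights $y_e$ and some distinct vertices called terminals. For a positive integer $q$, its *signature* is the sum of
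$$\prod_{e=uv}\big(1+(y_e-1)\delta_{uv}\big)$$
over all assignments of $q$ colors to the non-terminals. Here $\delta_{uv}$ indicates that $u$ and $v$ have the same color, and we write $\bar\delta_{uv}=1-\delta_{uv}$.

Expanding gives a linear combination of products of $\delta$'s, indexed by the partitions of the terminals. The coefficients are polynomials in $q$ and the weights, so they define the signature for complex $q$ as well. Identities obtained by summing over colors remain valid. With no terminals and all weights equal to $y$, the signature is $Z(G;q,y)$.

A *gadget* $H$ is a weighted plane graph with two terminals $s,t$ on its outer face. Its signature has the form $A_H\delta_{st}+B_H\bar\delta_{st}$. If $B_H\neq0$, its *effective edge interaction* is $y_H=A_H/B_H$. Replacing an edge of weight $y_H$ by $H$ preserves planarity and multiplies the signature by $B_H$.

Both $A$ and $B$ are multiplicative under parallel composition. Both $A-B$ and $A-xB$ are multiplicative under series composition. Thus a path with weights $y_1,\dots,y_n\ne1$ satisfies
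$$(A,B)=c\,(z-x,\ z-1),\qquad z=\prod_i f(y_i),\quad c\ne0. \tag{1}$$
If $z\ne1$, its effective edge interaction is $f(z)$.

We use the following results of [3, Sections 3.3 and 4.2].

**Theorem 2.1** ([3]). *Let $q$ be non-real and algebraic, and let $y$ be algebraic with $|y|>1$.*

*(a) The problems $(q,y)$-Planar-Abs-RC and $(q,y)$-Planar-Arg-RC are #P-hard.*

*(b) The effective edge interactions of series-parallel gadgets with all weights $y$ are dense in $\mathbb C$.*

*(c) There is $C>1$ such that $Z(G;q,y)\ne0$ implies $|Z(G;q,y)|\ge C^{-|V|-|E|}$.*

### 2.2 Escaping and trapped parameters

Let $Y(q,y)$ be the closure in $\mathbb C$ of the set of effective edge interactions of gadgets with all weights $y$. Write $Y=Y(q,0)$.

Call $q$ *escaping* if $Y$ contains a number of modulus greater than $1$, and *trapped* otherwise. Let $\mathcal E$ be the set of escaping $q$. It is invariant under conjugation. It is open, because each $y_H$ is a rational function of $q$.

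**Lemma 2.2.** *If $H$ has weights in $Y(q,y)$ and $B_H\ne0$, then $y_H\in Y(q,y)$. In particular, $Y(q,y)$ is closed under multiplication.*

*Proof.* Replace each edge by a gadget whose interaction approximates its weight, and pass to the limit. ∎

**Lemma 2.3.** *Let $q$ be trapped.*

*(a) We have $|x|<1$ and $x\in Y$.*

*(b) If $P$ is a nonzero polynomial in $m$ variables, the points with $P\ne0$ are dense in $(Y\setminus\{1\})^m$.*

*(c) Every gadget $H$ with weights in $Y$ satisfies $|A_H|\le|B_H|$.*

*Proof.* (a) Whenever $x^n\neq1$, equation (1) gives $|f(x^n)|\le1$. This is equivalent to
$$\Re\big((1-x^n)/q\big)\ge\tfrac12.$$
If $|x|>1$, this fails for some $n$, since $x$ is non-real.

Suppose $|x|=1$. Taking $n=2$ gives $\Re x\ge-\frac12$, and letting $x^n$ approach $1/x$ gives $\Re x\le-\frac12$. So $x$ is a primitive cube root of unity. Then $f(x^2)=-1/x$ is a primitive sixth root of unity, whence $-x\in Y$. As $f(-x)=-2/x$, the path with weights $-x,-x,0,0$ has interaction $f(4)=1+q/3$. This has modulus greater than $1$, a contradiction.

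Hence $|x|<1$, and $x=\lim f(x^n)\in Y$.

(b) A nonzero polynomial cannot vanish on a product of infinite sets. It therefore suffices to show that an isolated point $u$ of $Y$ must equal $1$.

Such a point is $y_H$ for a gadget with all weights $0$. Give its edges arbitrary weights from $\{x^n:n\ge N\}\subseteq Y$. For large $N$, the resulting interaction lies in $Y$ and is close to $u$, so it equals $u$. Hence $A_H-uB_H$ vanishes identically as a polynomial in the weights. When all weights are $1$ we have $A_H=B_H\neq0$, so $u=1$.

(c) Delete the edges of weight $1$, which does not change the signature. As a polynomial in the remaining weights, $B_H$ is nonzero. By (b), arbitrarily small changes of the weights within $Y$ make $B_H\ne0$. Then $|A_H|\le|B_H|$ by Lemma 2.2, and we pass to the limit. ∎

**Remark 2.4.** The criterion of [3] asks for a series-parallel gadget with all weights $0$ and $\max(|y_H|,|f(y_H)|)>1$. If $|x|\le5/27$, then $|z|\le1/9$ implies $|f(z)|\le1/3$. Induction over series and parallel compositions gives $|y_H|,|f(y_H)|\le1/3$ for all such gadgets. So the criterion fails on this whole disk.

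## 3. Proof of the main results

Our main technical result is the following. It is proved in Section 5.

**Theorem 3.1.** *Every trapped $q$ lies in $\Omega$. Every trapped $q$ sufficiently close to $1$ satisfies $|\Re(q)-1|>\frac12|\Im(q)|^{3/2}$.*

### 3.1 Chromatic zeros

The next proof adapts arguments used for series-parallel graphs in [9] and [2].

**Proposition 3.2.** *All non-real planar chromatic zeros lie in $\mathcal E$, and they are dense in $\mathcal E$.*

*Proof.* Let $G$ be a loopless planar graph with $Z(G;q)=0$ and as few edges as possible. It is simple and has an edge $e$. Regard $H=G\setminus e$ as a gadget with all weights $0$ whose terminals are the ends of $e$. Then
$$qA_H=Z(G/e;q)\neq0,\qquad q(q-1)B_H=Z(G;q)=0.$$
By Lemma 2.3(c), $q$ is escaping.

Now let $q_0\in\mathcal E$, and choose $H$ with all weights $0$ and $|y_H(q_0)|>1$. It is loopless and its terminals are non-adjacent. So $y_H(q)\to1$ as $q\to\infty$, and $y_H$ is not constant. On a small disk $U$ around $q_0$, consider
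$$g(q)=1+\frac q{y_H(q)^k-1}.$$
For large $k$, the function $g-1$ is uniformly small on $U$ and its argument takes every value. Thus $g$ has no zeros in $U$, and $|g|$ takes values on both sides of $1$.

The functions $g^n/(1-q)$, $n\ge3$, therefore omit $0$ and $\infty$ but do not form a normal family. By Montel's theorem, $g(q)^n=1-q$ for some $n\geq3$ and $q\in U$. By (1), this $q$ is a chromatic zero of the $n$-cycle with each edge replaced by $k$ parallel copies of $H$. ∎

### 3.2 Implementing gadgets of bounded degree

In this subsection and the next, $q\in\mathcal E$ and $y\neq1$ are fixed algebraic numbers.

**Lemma 3.3.** *We have $Y(q,y)=\mathbb C$.*

*Proof.* By Theorem 2.1(b) and Lemma 2.2, it suffices to find a gadget with all weights $y$ whose interaction has modulus greater than $1$. Suppose there is none.

If $Y(q,y)$ had a point of modulus less than $1$, it would contain $0$. It would then contain $Y$, contradicting $q\in\mathcal E$. So $Y(q,y)$ lies on the unit circle.

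Let $u\in Y(q,y)\setminus\{1\}$ and $z=f(u)$, so that $z\ne1$. By (1), every positive power of $z$ other than $1$ lies on the perpendicular bisector $L$ of $x$ and $1$. The line $L$ is not vertical, because $x$ is non-real. It is not the real axis, because $1\notin L$.

If $z$ is non-real, then $z,z^2,z^3$ are not collinear. This forces $z^3=1$ and makes $L$ vertical. If $z$ is real and different from $0$ and $-1$, then $z,z^2\in L$ gives $L=\mathbb R$. Hence $z\in\{0,-1\}$, that is, $u\in\{x,(1+x)/2\}$.

In particular $y$ is non-real, so $\{y,y^2\}=\{x,(1+x)/2\}$. These two numbers cannot both have modulus $1$. ∎

We next approximate the identification of two vertices. The method of covering a disk by contractions is due to Bezáková, Galanis, Goldberg and Štefankovič [4], and is also used in [3]. We attach gadgets at both terminals to keep all degrees bounded.

**Lemma 3.4.** *Given $k$, one can construct in time polynomial in $k$ a gadget $H_k$ with all weights $y$ and maximum degree $O(1)$, together with $A_{H_k}$, such that $A_{H_k}\neq0$ and $B_{H_k}/A_{H_k}=O(2^{-k})$.*

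*Proof.* We first fix finitely many gadgets with all weights $y$, using Lemma 3.3.

Choose $K$ with $\lambda=f(y_K)$ finite and $|\lambda|\ge3$. Attaching a copy of $K$ in series at each terminal transforms $A/B$ by $g(u)=f(\lambda^2f(u))$. Here $g(1)=1$ and $g'(1)=\lambda^{-2}$. Take a rational $0<\rho\le1/4$ such that $|g'|\le1/4$ on $D(1,2\rho)$, and put $U=D(1,\rho)$.

By compactness, there are finitely many gadgets $K_i$ with interactions $y_i$ such that $0<|y_i|\le2$ and $\overline U\subseteq\bigcup_i y_i\,g(U)$. Finally choose $K'$ with $\lambda'=f(y_{K'})\neq0$ so small that $u_0=f(1/\lambda')$ lies in $U$.

Given $k$, compute $u_1,\dots,u_k\in U$ and indices $i_j$ with $u_{j-1}=y_{i_j}g(u_j)$. Put $\hat u_k=1$ and $\hat u_{j-1}=y_{i_j}g(\hat u_j)$. The maps $y_i\,g$ are $\frac12$-Lipschitz on $D(1,2\rho)$, so downward induction gives $|\hat u_j-u_j|\le\rho2^{j-k}$.

Start from two isolated terminals. For $j=k,\dots,1$, attach $K$ in series at both ends and then add $K_{i_j}$ in parallel. The result has interaction $\hat u_0$. Attach $K'$ in series to obtain $H_k$.

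Each operation acts invertibly on $(A,B)$, so this pair is never $(0,0)$. The last operation acts on $A/B$ by a Möbius map sending $u_0$ to $\infty$. This gives the asserted estimate for all large $k$, which suffices.

Each vertex belongs to at most three copies of the fixed gadgets. All computations take place in $\mathbb Q(q,y)$ on numbers with $O(k)$ bits, and membership in $U$ can be decided in polynomial time. ∎

### 3.3 Proof of Theorem 1.2

Part (a) is Theorem 3.1, and part (b) is Proposition 3.2.

For (c), fix a gadget $H$ with all weights $y$ and $|y_H|>1$. We reduce from the problems with parameters $(q,y_H)$, which are #P-hard by Theorem 2.1(a). Let $G$ be a plane graph with $m$ edges. We may assume that it has no isolated vertices and that $Z(G;q,y_H)\ne0$.

Replace each vertex by a path whose vertices receive one incident half-edge each, in cyclic order. This gives a subcubic plane graph with $m'\le2m$ new edges. Replace the old edges by $H$ and the new edges by $H_k$. The resulting planar graph $G'$ has bounded degree, and
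$$Z(G';q,y)=B_H^{\,m}A_{H_k}^{\,m'}\,P(\eta),\qquad \eta=B_{H_k}/A_{H_k}.$$
Here $P(\eta)$ is the partition function in which each new edge has signature $\delta+\eta\bar\delta$ and each old edge has weight $y_H$.

We have $P(0)=Z(G;q,y_H)$, and the absolute values of the coefficients of $P$ sum to at most $e^{O(m)}$. By Theorem 2.1(c), a suitable $k=O(m)$ ensures $|P(\eta)/P(0)-1|\le0.01$.

Query the oracle on $G'$ and on two disjoint copies of $G'$. The second answer gives a $0.125$-approximation of $Z(G';q,y)$. For the argument, the first answer resolves the ambiguity modulo $\pi$. Removing the known prefactor and rounding gives a $0.25$-approximation of $Z(G;q,y_H)$. ∎

## 4. Constructing hub gadgets

Throughout this section $q$ is trapped.

A *hub gadget* is a plane graph with weights in $Y$ and three terminals $h,s,t$ on its outer face, containing edges $hs$ and $ht$ of weight $0$. We call $h$ the *hub*. The signature has the form
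$$\bar\delta_{hs}\bar\delta_{ht}(\alpha\delta_{st}+\alpha').$$
If $\alpha\ne0$, put $\kappa=\alpha'/\alpha$ and define the *multiplier* to be $w=1+(q-1)\kappa$. Let $W$ be the set of all multipliers.

### 4.1 Two ways of gluing

**Proposition 4.1.** *The set $W$ has the following properties.*

*(a) It contains $1/q$ and is closed under multiplication.*

*(b) We have $|q|\neq1$. If $|q|<1$, then $|w|>1$ for all $w\in W$. If $|q|>1$, then $|w|<1$ for all $w\in W$.*

*(c) If $w\in W$, then $\Phi(w)=q^{-1}\big(1+x^2/(w-1)\big)^2\in W$.*

*Proof.* (a) Take a triangle in which $st$ has weight $x$. It has $\alpha=-q$ and $\alpha'=1$, so its multiplier is $1/q$.

Given two hub gadgets, identify their hubs. Also identify the terminal $t$ of the first with the terminal $s$ of the second, forming a non-terminal $c$. In the presence of the factor $\bar\delta_{hs}\bar\delta_{ht}$,
$$\sum_c\bar\delta_{hc}(\delta_{sc}+\kappa_1)(\delta_{ct}+\kappa_2)=\delta_{st}+\kappa_1+\kappa_2+(q-1)\kappa_1\kappa_2.$$
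The new multiplier is therefore $w_1w_2$.

(b) Making $h$ a non-terminal gives a gadget with $A=(q-1)\alpha(1+\kappa)$ and $B=(q-2)\alpha\kappa$. By Lemma 2.3(c), $\kappa$ is bounded away from $0$. Hence $1\notin\overline W$. Taking powers shows that no multiplier has modulus $1$.

Suppose that $w_1,w_2\in W$ satisfy $|w_1|<1<|w_2|$. We may assume $w_1\neq0$. Indeed, delete the edges of weight $1$ from the first gadget, and regard all weights except those of $hs$ and $ht$ as variables. The polynomial $\alpha+(q-1)\alpha'$ is nonzero, as one sees by setting all variables to $1$. Lemma 2.3(b) then provides a small perturbation with $w_1\ne0$.

The group $\mathbb C^*/w_2^{\mathbb Z}$ is compact. So $w_1^nw_2^k$ comes arbitrarily close to $1$ for arbitrarily large $n$ and suitable integers $k$. These $k$ must be positive, which contradicts $1\notin\overline W$. Since $1/q\in W$, part (b) follows.

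(c) Consider a pentagon with vertices $h,s,c,c',t$ in this order. Place one copy of the given hub gadget in the triangle $hsc$, with its hub at $s$. Place another in the triangle $hc't$, with its hub at $t$. Add the edge $cc'$ with weight $x$.

The result contains edges $hs$ and $ht$ of weight $0$. It is thus a hub gadget with hub $h$ and other terminals $s,t$.

Up to a nonzero scalar, the first copy has signature
$$\bar\delta_{sh}\bar\delta_{sc}(\delta_{hc}+\kappa)=\bar\delta_{sh}(\delta_{hc}-\kappa\delta_{sc}+\kappa),$$
and similarly for the second. The edge $cc'$ has signature $1-q\delta_{cc'}$, whose sum over either end is zero. So the constant terms $\kappa$ contribute nothing. Moreover,
$$\sum_{c,c'}\delta_{uc}\delta_{vc'}(1-q\delta_{cc'})=1-q\delta_{uv}.$$
The new signature is consequently a nonzero multiple of
$$\bar\delta_{hs}\bar\delta_{ht}\big(1-q-2\kappa+\kappa^2-q\kappa^2\delta_{st}\big).$$
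We saw in (b) that $\kappa\neq0$. The multiplier is $(\kappa+q-1)^2/(q\kappa^2)$, which equals $\Phi(w)$ because $\kappa=(w-1)/(q-1)$. ∎

### 4.2 Long fans

**Lemma 4.2.** *Suppose $|q|>1$, and let $p^2=1/q$. Then*
$$|p+p\bar x+\bar px|\le1+2\Re x. \tag{2}$$

*Proof.* Both $x^2$ and $a=f(x^2)=x/(1+x)$ belong to $Y$. Take a path $s=c_0,c_1,\dots,c_n=t$ with all weights $x^2$. Join $h$ to its ends with weight $0$, and to its inner vertices with weight $a$.

Up to a scalar, each path edge has signature $\delta+b$, where $b=1/(x^2-1)=(a-1)/q$. With this normalization the hub gadget has $\alpha=1$. Summing its signature over $s$ gives $w_n\bar\delta_{ht}$, where $w_n$ is its multiplier.

Sum over $c_0,c_1,\dots$ in turn. At each stage record two values, according as the next vertex differs from $h$ or agrees with $h$. This gives $w_n=(M^n)_{11}$, where
$$M=\begin{pmatrix}1+(q-1)b&b\\ a(q-1)b&a(1+b)\end{pmatrix},\qquad \det M=a^2,\qquad \operatorname{tr}M=2a+\frac{(1-a)^2}q.$$
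Since $M_{12}M_{21}\neq0$, there is no cancellation in
$$\sum_{n\ge0}(M^n)_{11}z^n=\frac{1-M_{22}z}{\det(I-zM)}.$$
The coefficients are bounded by Proposition 4.1(b). So both eigenvalues of $M$ have modulus at most $1$.

These eigenvalues are $\nu_1^2,\nu_2^2$, where $\nu_1+\nu_2=\sigma:=p(1-a)$ and $\nu_1\nu_2=-a$. Thus
$$|\sigma+\bar\sigma a|=\big|\nu_1(1-|\nu_2|^2)+\nu_2(1-|\nu_1|^2)\big|\le(|\nu_1|+|\nu_2|)(1-|a|)\le1-|a|^2.$$
Multiplying by $|1+x|^2$ gives (2). ∎

## 5. Locating the trapped parameters: a proof of Theorem 3.1

Let $q=re^{i\theta}$ be trapped. By conjugation and Lemma 2.3(a), we may assume $0<\theta<\pi/2$. Put $d=|x|^2<1$.

We know that $r\neq1$. Section 5.1 shows that $r>1$ places $q$ in the second component of $\Omega$. The first component is given by $r<\cos\theta$, and Sections 5.2 and 5.3 rule out $\cos\theta\le r<1$. Section 5.4 proves the statement near $1$.

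### 5.1 The case $r>1$

Put $m=-2\Re x$, so that $r^2=1+m+d$. The left side of (2) is at least $|\Im p|>0$. Hence $m<1$, that is, $\Re q<3/2$. Also $m>-d>-1$.

It remains to show that $m>3d$, which is equivalent to $|q-\frac43|<\frac13$. The square of the left side of (2) is
$$\frac{|1+x|^2+|x|^2}r+\frac{2\Re(x-x^3)}{r^2}=\frac{1-m+2d}r+\frac{m^3-m-3md}{r^2}.$$
Therefore (2) implies
$$\Psi(d):=(1-m+2d)\sqrt{1+m+d}-1+m^2-d(1+m+m^2)\le0.$$

Suppose $d\ge m/3$, and put $d_0=\max(-m,m/3)$. For $u\ge d_0$,
$$\Psi'(u)>2\sqrt{1+m+u}-(1+m+m^2)\ge0.$$
Here we used that the square root is at least $1$ if $m\le0$, and at least $1+m/2$ if $0<m<1$.

If $m\le0$, then $d>d_0$ and $\Psi(d_0)=-m(2-2m-m^2)\ge0$.

If $m>0$, then $0<d_0<1/3$ and
$$\Psi(d_0)=(1-d_0)\sqrt{1+4d_0}-\big(1+d_0(1-3d_0)^2\big).$$
This is positive, since the difference of the squares of the two terms is
$$d_0^2\big(5-14d_0-(1-3d_0)^4\big)\ge d_0^2(4-11d_0)>0.$$

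In both cases $\Psi(d)>0$, a contradiction.

### 5.2 The case $\cos\theta\le r<1$ and $\theta\ge\pi/4$

Let $S=\{z\in Y\setminus\{1\}:f(z)\in Y\}$. It contains $0$ and $x$. For $z\in S$ and $n\geq1$, apply (1) and Lemma 2.3(c) to a path of $n$ edges of weight $f(z)$. This shows that $z^n\neq1$ and $f(z^n)\in Y$. Since $z^n\in Y$, we get $f(z^n)\in S$.

As $\Im x<0$, we can define
$$k=\inf\left\{\frac{1-|z|^2}{2|\Im z|}:z\in S,\ \Im z<0\right\}\geq0.$$
Every $u\in S$ satisfies $1-|u|^2+2k\Im u\ge0$, or equivalently $\Re\big((1-ik)\frac{1+u}{1-u}\big)\ge0$. For $u=f(z^n)$, we have $\frac{1+u}{1-u}=2(1-z^n)/q-1$. With $\gamma=\theta+\arctan k$, it follows that
$$\sqrt{1+k^2}\;\Re(e^{-i\gamma}z^n)\le\cos\theta-k\sin\theta-\frac r2\le\frac{1/2-k}{\sqrt2} \tag{3}$$
for all $z\in S$ and $n\ge1$. Taking $z=0$ gives $k\le1/2$, so $\pi/4\le\gamma<2\pi/3$.

Take $z=|z|e^{-i\psi}\in S$, with $0<\psi<\pi$, for which the quotient defining $k$ has a value $k'$ close to $k$. Then $\sinh\log(1/|z|)=k'\sin\psi$, so $|z|\ge e^{-k'\sin\psi}$. Choose $n$ as follows.

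- If $\psi\le3\pi/4$, take an integer nearest to $(2\pi-\gamma)/\psi$. Then $\cos(n\psi+\gamma)\ge\cos(\psi/2)$ and $1\le n\le\frac{7\pi}{4\psi}+\frac12$.
- Otherwise take a positive even integer with $|n(\pi-\psi)-\gamma|\le\pi-\psi$.

We obtain $\cos(n\psi+\gamma)\ge c$ and $n\sin\psi\le N$, with the constants below.

| range of $\psi$ | $c$ | $N$ | lower bound for $\sqrt2\,cN$ | upper bound for $e^{N/2-1}$ |
|---|---|---|---|---|
| $(0,\pi/3]$ | 0.866 | 5.94 | 7.27 | 7.18 |
| $(\pi/3,\pi/2]$ | 0.707 | 5 | 4.99 | 4.49 |
| $(\pi/2,2\pi/3]$ | 0.5 | 4 | 2.82 | 2.72 |
| $(2\pi/3,3\pi/4]$ | 0.382 | 2.6 | 1.40 | 1.35 |
| $(3\pi/4,\pi)$ | 0.707 | 3 | 2.99 | 1.65 |

By (3), $\sqrt2\,c\,e^{-Nk'}\le\frac12-k$. Letting $k'\to k$, we find that some row satisfies
$$\sqrt2\,c\le(\tfrac12-k)e^{Nk}\le e^{N/2-1}/N.$$
This contradicts the last two columns.

### 5.3 The case $\cos\theta\le r<1$ and $\theta\le\pi/4$

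All multipliers now have modulus greater than $1$. We will find a sector containing no multiplier of modulus in $[1.3,2.6]$. We then show that the larger multipliers in this sector can always be improved.

**Notation.** Write $x=-i\sqrt d\,e^{i\beta}$ with $0<\beta<\pi/2$, and put
$$\gamma=\theta-\beta,\qquad P=\frac{1-r^2}d,\qquad \lambda=\frac{1-r}d=\frac P{1+r}.$$
From $d=1-2r\cos\theta+r^2$ and $1/\sqrt2\le\cos\theta\le r<1$ we get
$$\sin^2\theta\le d\le4\sin^2(\theta/2)<0.586,\qquad 1-r^2\le P\le1,\qquad\lambda\le\frac1{1+r}<0.586.$$
The triangle with vertices $0,1,q$ has angles $\theta$, $\frac\pi2-\beta$, $\frac\pi2-\gamma$. The sine and cosine rules give
$$\cos\beta=r\cos\gamma,\qquad\sin\beta=\frac{\sqrt d\,(1+P)}2,\qquad\sin\gamma=\frac{\sqrt d\,(1-P)}{2r}.$$
In particular $0\le\gamma<\theta/2<\beta\le\theta$. Furthermore,
$$1-\cos\gamma=\sin\gamma\tan(\gamma/2)\le0.11(1-P),\qquad K:=2\cos2\beta+d=2-(2+P)(1-r^2). \tag{4}$$

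Define the sector and the square root of $\Phi$ by
$$\Gamma=\{Re^{i\tau}:R>0,\ \beta\le\tau\le\beta+\theta\},\qquad v=v(w)=r^{-1/2}e^{-i\theta/2}\Big(1+\frac{x^2}{w-1}\Big).$$

**Lemma 5.1.** *If $w\in\Gamma$ and $1.3\le|w|\le2.6$, then $|\Phi(w)|<1$. In particular $w\notin W$.*

*Proof.* For $w=Re^{i\tau}$, the identity $x^2=-de^{2i\beta}$ gives
$$F(R,\tau):=\frac{r|w-1|^2}d(1-|v|^2)=2R\cos(\tau-2\beta)-K-\lambda(R^2+1-2R\cos\tau). \tag{5}$$
On $\Gamma$ this function is concave in each variable separately. It suffices to prove $F>0$ for $R\in\{1.3,2.6\}$ and $\tau\in\{\beta,\beta+\theta\}$.

Write $R^2+1-2R\cos\tau=(R-1)^2+4R\sin^2(\tau/2)$.

- At $\tau=\beta+\theta$, we have $\cos(\tau-2\beta)=\cos\gamma$ and $\sin^2(\tau/2)\le d$.
- At $\tau=\beta$, we have $\cos(\tau-2\beta)\ge\cos\gamma-(1-r)$ and $\sin^2(\tau/2)\le d/2$.

In both cases, (4) gives
$$F\ge2R-2-0.22R(1-P)+(2+P)(1-r^2)-\frac{P(R-1)^2}{1+r}-4R(1-r).$$

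For $R=2.6$, regard the right side as a function of independent variables $P\in[0,1]$ and $r\in[1/\sqrt2,1]$. It is affine in $P$ and concave in $r$. At $(P,r)=(1,1/\sqrt2)$, $(0,1/\sqrt2)$, $(1,1)$, $(0,1)$ it exceeds $0.15$, $0.58$, $1.9$, $2.6$ respectively.

For $R=1.3$, put $u=1-r^2$. Using $P\ge u$ and $1/(1+r)<0.586$, we get $F\ge0.314-0.82u+u^2>0$.

The last assertion follows from Proposition 4.1(b) and (c). ∎

Set $k_0=\dfrac{1-r}{2\sqrt r\sin(\theta/2)}$. Then $k_0^2\le\frac{1-r}{2r}\le\frac{\sqrt2-1}2$. Together with $\log(1/r)\le(1-r)/\sqrt r$, this gives
$$2\pi k_0<2.86,\qquad\log(1/r)\le k_0\theta. \tag{6}$$

**Lemma 5.2.** *Let $w\in W\cap\Gamma$ have modulus $R>2.6$. Put $\mu=2.6/R$ and $k=(1-\mu)k_0$. Then $\Phi(w)$ has argument $-\psi$ for some $0<\psi<2\theta$, and $\log|\Phi(w)|\le k\psi$.*

*Proof.* We have
$$\left|\frac{x^2}{w-1}\right|\le\frac{4\sin^2(\theta/2)}{1.6}<\sin(\theta/2).$$
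So $v$ has argument $-\psi/2$ with $0<\psi<2\theta$.

Define $L=\frac{r|w-1|^2}d(1-|v|^2-2k_0\Im v)$. By the choice of $k_0$, the terms in $|w-1|^2$ cancel, leaving
$$L=2\Re\big(Ce^{-2i\beta}(w-1)\big)-d,\qquad C=1+ik_0\sqrt r\,e^{i\theta/2}=\frac{\sqrt d}{2\sin(\theta/2)}e^{i(\beta-\theta/2)}.$$
Since $\cos(\theta/2)\le|C|\le1$ and $w\in\Gamma$,
$$L\ge2R\cos^2(\theta/2)-2\cos(\beta+\theta/2)-d\ge1.707R-K-\theta.$$

By (5), $F(R,\tau)/R$ is a function of $\tau$ minus $\lambda R+(K+\lambda)/R$. The proof of Lemma 5.1 gave $F(2.6,\tau)>0$. Hence
$$\mu F(R,\tau)>-(1-\mu)(2.6\lambda R-K-\lambda).$$
Combining these estimates,
$$\frac{\mu F+(1-\mu)L}{1-\mu}>(1.707-2.6\lambda)R+\lambda-\theta\ge4.438-5.76\lambda-\frac\pi4>0.$$
This says that $1-|v|^2-2k\Im v>0$. As $\Phi(w)\in W$, we have $|v|>1$, and so
$$\log|\Phi(w)|\le\frac{|v|^2-1}{|v|}<2k\sin(\psi/2)\le k\psi.\qquad∎$$

**The extremal argument.** Let $W^*=\{w\in W\cap\Gamma:|w|>2.6\}$. By Lemma 5.1, every element of $W\cap\Gamma$ of modulus at least $1.3$ lies in $W^*$.

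Put $j_0=\lfloor(2\pi-\beta)/\theta\rfloor\ge7$. We first show that $q^{-j_0}\in W^*$. The exponents $j=\lfloor(2\pi l-\beta)/\theta\rfloor$, $l\geq1$, all give $q^{-j}\in W\cap\Gamma$. Consecutive ones differ by at most $j_0+3\le1.5j_0$. If $r^{-j_0}<1.3$, the first of these powers with modulus at least $1.3$ has modulus below $1.3^{2.5}<2.6$. This contradicts Lemma 5.1.

Now take any $w\in W^*$, with $R,\mu,k,\psi$ as in Lemma 5.2. Put $n=\lfloor(2\pi-\beta)/\psi\rfloor$, and for $0\le l\le n$ define
$$j_l=\left\lfloor\frac{2\pi-\beta-l\psi}\theta\right\rfloor,\qquad w_l=\Phi(w)^l\,q^{-j_l}\in W\cap\Gamma.$$
Since $\psi<2\theta$, we have $j_l-j_{l+1}\le2$ and $j_n\le1$. The first inequality gives $|w_{l+1}|\ge r^2|w_l|\ge|w_l|/2$. By induction from $w_0=q^{-j_0}$, every $w_l$ lies in $W^*$.

Using (6), $n\psi+j_n\theta\le2\pi$ and $j_n\theta\le\pi/4$, we obtain
$$\log|w_n|\le kn\psi+k_0j_n\theta\le2\pi k+\frac\pi4(k_0-k)=2\pi k_0\Big(1-\frac78\mu\Big)\le2.86-\frac{6.5}R.$$
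Let $R$ tend to $R^*=\inf\{|w|:w\in W^*\}$. Then $\log R^*+6.5/R^*\le2.86$. But the minimum of $\log R+6.5/R$ over $R>0$ is $1+\log6.5>2.87$.

This contradiction completes the proof that $q\in\Omega$.

### 5.4 Parameters close to 1

Suppose there are trapped points $q=1-a+ib$ with $b\to0^+$ and $|a|\le\frac12b^{3/2}$. They lie in $\Omega$, so $|a|>b^2$. Consequently $\ell=\log(1/r)$ satisfies
$$(\tfrac12-o(1))b^2\le|\ell|\le(\tfrac12+o(1))b^{3/2}.$$
Also $\theta=(1+o(1))b$ and $x^2=-(1+o(1))b^2$.

Let $n$ be an integer nearest to $2\pi/\theta$. Then $w=q^{-n}\in W$ equals $e^{n\ell+i\phi}$, where
$$n\ell=(2\pi+o(1))\frac\ell b\to0,\qquad|\phi|\le\frac\theta2\le(1+o(1))\frac{|n\ell|}{2\pi}.$$
Thus $x^2/(w-1)=-(1+o(1))\,b^2/(n\ell+i\phi)$, which tends to $0$. It follows that
$$\frac{\log|\Phi(w)|}\ell=1-\frac{(2+o(1))\,nb^2}{(n\ell)^2+\phi^2}\le1-\frac{4+o(1)}{\pi\big(1+\frac1{4\pi^2}\big)}<0$$
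for small $b$. So $\Phi(w)$ and $1/q$ lie on opposite sides of the unit circle, contradicting Proposition 4.1. This proves Theorem 3.1. ∎

## 6. Concluding remarks

**The remaining parameters.** We do not know whether any non-real $q$ is trapped. If none is, Theorem 1.2 gives hardness at every non-real algebraic $q$, as well as density of planar chromatic zeros in $\mathbb C$. Section 5.4 shows that $\Omega$ is not the exact exceptional set.

**What hardness everywhere would imply.** The chromatic zeros of series-parallel graphs avoid a complex neighborhood of $(0,1)$ [2]. If the zeros of planar graphs avoid a neighborhood of even one point of this interval, then the question of [3] has a negative answer, unless the polynomial hierarchy collapses. The argument is in the spirit of Barvinok's interpolation method [1].

**Proposition 6.1.** *Suppose some point of $(0,1)$ has a complex neighborhood without planar chromatic zeros. Then for all algebraic $q$ in some open disk, $q$-Planar-Abs-Chromatic and $q$-Planar-Arg-Chromatic can be solved in randomized polynomial time with an NP oracle.*

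*Proof.* Choose a zero-free disk $D(q_0,\rho)\subseteq D(\frac12,\frac12)$ with $q_0,\rho$ rational. We may assume that $G$ is simple and connected, with $n$ vertices.

The function $T(q)=(-1)^{n-1}Z(G;q)/q$ is the Tutte polynomial at $(1-q,0)$. It is monic of degree $n-1$ in $1-q$, and its coefficients count spanning trees with prescribed activities. Hence $|T|\le8^n$ on the disk and $T(q_0)\ge(1-q_0)^{n-1}$. The Borel–Carathéodory inequality gives $|\log T|=O(n)$ for $|q-q_0|\le\rho/2$.

Interpolate $\log T$ at $N+1$ equally spaced points spanning $[q_0-\rho/20,\,q_0+\rho/20]$. At $q\in D(q_0,\rho/20)$, Hermite's formula bounds the error by $O(n(2/9)^N)$. The absolute values of the Lagrange coefficients sum to at most $(2e)^N$. With $N=O(\log n)$, it therefore suffices to know $T$ at the nodes with inverse-polynomial relative error.

After clearing denominators, these values are given by a #P function. Stockmeyer's theorem [10] approximates any #P function to such accuracy in randomized polynomial time with an NP oracle. ∎

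By Toda's theorem [11], #P-hardness at any of these $q$ would put the polynomial hierarchy inside $\mathrm{BPP}^{\mathrm{NP}}$. So, barring such a collapse, hardness at all non-real algebraic $q$ requires planar chromatic zeros to accumulate at every point of $(0,1)$.

## References

1. A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Springer, 2016.
2. F. Bencs, J. Huijben and G. Regts, On the location of chromatic zeros of series-parallel graphs, *Electron. J. Combin.* 30(3) (2023), P3.2.
3. F. Bencs, J. Huijben and G. Regts, Approximating the chromatic polynomial is as hard as computing it exactly, *Comput. Complexity* 33 (2024), article 1.
4. I. Bezáková, A. Galanis, L. A. Goldberg and D. Štefankovič, Inapproximability of the independent set polynomial in the complex plane, *SIAM J. Comput.* 49 (2020).
5. A. Galanis, L. A. Goldberg and A. Herrera-Poyatos, The complexity of approximating the complex-valued Potts model, *Comput. Complexity* 31 (2022).
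6. L. A. Goldberg and H. Guo, The complexity of approximating complex-valued Ising and Tutte partition functions, *Comput. Complexity* 26 (2017).
7. H. Guo and X. Zhang, Approximating spin systems on planar graphs, arXiv:2608.06172 (2026).
8. F. Jaeger, D. L. Vertigan and D. J. A. Welsh, On the computational complexity of the Jones and Tutte polynomials, *Math. Proc. Cambridge Philos. Soc.* 108 (1990).
9. A. D. Sokal, Chromatic roots are dense in the whole complex plane, *Combin. Probab. Comput.* 13 (2004), 221–261.
10. L. Stockmeyer, On approximation algorithms for #P, *SIAM J. Comput.* 14 (1985).
11. S. Toda, PP is as hard as the polynomial-time hierarchy, *SIAM J. Comput.* 20 (1991).
12. D. Vertigan, The computational complexity of Tutte invariants for planar graphs, *SIAM J. Comput.* 35 (2005).
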